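\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{case}{Case}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Aut}{Aut}

\title{The Elekes--R\'onyai problem over the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of values of a polynomial $f\in\Q[x,y]$ on a product of two sets of $n$ rational numbers. Elekes conjectured a lower bound $n^{2-\epsilon}$ unless $f$ is additive or multiplicative; over the real numbers this is false. Using Vojta's height inequality, we prove the conjecture over $\Q$, with the optimal order $n^2$, whenever the components of the general fiber of $f$ are hyperbolic curves.
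\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the size of the set
\[f(A,B)=\{f(a,b): a\in A,\ b\in B\},\]
where $f$ is a fixed polynomial and $A,B$ are sets of $n$ rational numbers of arbitrary height. We show that a geometric condition on the fibers of $f$ forces this set to have $\gg n^2$ elements. The arithmetic input is Vojta's height inequality with truncated counting function, a proof of which was announced by OpenAI in December 2026 \cite{OAI26}. We state it as Theorem~\ref{thm:vojta}, and both of our main results depend on it.

\subsection*{The Elekes--R\'onyai problem}
Call $f$ \emph{special} if it has the form $\varphi(p(x)+q(y))$ or $\varphi(p(x)q(y))$, with $\varphi,p,q$ complex polynomials in one variable. Elekes and R\'onyai \cite{ER00} proved that a nonspecial real polynomial takes a superlinear number of values on any product of two sets of $n$ real numbers. Raz, Sharir and Solymosi \cite{RSS16} obtained the lower bound $n^{4/3}$, and Solymosi and Zahl \cite{SZ24} obtained $n^{3/2}$. Elekes conjectured $n^{2-\epsilon}$; see the survey \cite{dZ18}. Pohoata \cite{Poh26} disproved this using number fields of growing degree, a construction that leaves the question open for sets of integers or rational numbers.

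If $f=\varphi(f_0)$, then $|f(A,B)|\geq |f_0(A,B)|/\deg\varphi$. We may therefore assume that $f$ is \emph{noncomposite}, meaning that it has no such expression with $\deg \varphi\geq2$. All but finitely many fibers $f=z$ are then smooth and geometrically irreducible, with the same genus $g$ and the same number $r\geq1$ of punctures.

Some polynomials can be treated with the uniformity theorem of Caporaso, Harris and Mazur \cite{CHM97}, which Shkredov and Solymosi \cite{SS21} applied to related problems in additive combinatorics.

\begin{thm}\label{thm:main1}
Let $f\in\Q[x,y]$ be noncomposite and involve both variables, and write $f_x/f_y=F_1/F_2$ in lowest terms. Suppose that $g\geq2$, or $\deg_xF_1\geq3$, or $\deg_yF_2\geq3$. Then $|f(A,B)|\gg_f n^2$ for all $A,B\subset\Q$ with $|A|=|B|=n$.
\end{thm}

\subsection*{Polynomials with hyperbolic fibers}
Theorem~\ref{thm:main1} covers no cubic polynomial, and no polynomial of degree at most two in each variable. In these cases the fibers have genus zero or one, and can have infinitely many rational points. Our main result applies to such fibers. We say that $f$ has \emph{hyperbolic fibers} if $2g-2+r>0$.

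\begin{thm}\label{thm:main2}
Let $f\in\Q[x,y]$ be noncomposite and nonspecial, with hyperbolic fibers. There is a constant $c_f>0$ such that
\[|f(A,B)|\geq c_f\,n^2\]
for all $A,B\subset\Q$ with $|A|=|B|=n$.
\end{thm}

The fibers are hyperbolic, for instance, whenever the leading form of $f$ has three distinct linear factors. The polynomials whose fibers are not hyperbolic were classified by Abhyankar--Moh, Saito and Suzuki \cite{AM75,Sai72,Suz74,Suz77}. Up to automorphisms of the complex plane $\A^2$ and of the target line, they are $x$ and the polynomials $x^j(x^ly+p(x))^k$. Thus Elekes's conjecture holds over $\Q$, without the $\epsilon$, outside these two families, and Theorem~\ref{thm:main1} covers part of the families as well. We do not settle the remaining polynomials, which include the quadratic ones; see Remark~\ref{rmk:conditions}.

\subsection*{Heights of cross-ratios}
On a hyperbolic curve of genus at most one, the position of a point relative to the punctures is measured by a cross-ratio. We prove that a fiber has boundedly many points whose cross-ratios have large height and whose bad primes lie mostly in one small set. As in \cite{CHM97} and in Abramovich's work on stably integral points \cite{Abr97}, the proof takes place on a fibered power. For another recent application of the truncated inequality, to eigenfunctions on the torus, see \cite{Tor26}.

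The main work is to verify these two conditions for a positive proportion of $A\times B$. The condition on primes holds because a bad prime must be exceptional for both coordinates, and these are independent. The condition on heights is delicate when the fibers are all isomorphic, and it occupies the last part of the paper.

In \S\ref{sec:genus2} we state Vojta's inequality and prove Theorem~\ref{thm:main1}. In \S\ref{sec:values} we count points on a fiber and deduce Theorem~\ref{thm:main2} from a statement about heights, Proposition~\ref{prop:height}. That statement is proved in \S\ref{sec:heights}. Implied constants may depend on $f$.

\section{Curves of genus at least two}\label{sec:genus2}

For a divisor $D$ on a projective variety over $\Q$ and a rational point $P\notin D$, let $N^{(1)}(D,P)$ be the sum of $\log p$ over the primes at which $P$ meets $D$ in a fixed integral model. We need only the following case of \cite[Conjecture 2.3]{Voj98}.

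\begin{thm}[{\cite[Theorem A]{OAI26}}]\label{thm:vojta}
Let $V$ be a smooth projective variety over $\Q$, let $D$ be a simple normal crossings divisor, let $\mathcal A$ be an ample divisor, and let $\epsilon>0$. For all $P\in V(\Q)$ outside a proper closed subset,
\[h_{K_V+D}(P)\leq N^{(1)}(D,P)+\epsilon h_{\mathcal A}(P)+O(1).\]
\end{thm}

Taking $D=0$ shows that rational points are not dense on a variety of general type over $\Q$. By \cite{CHM97}, the number of rational points on a smooth curve over $\Q$ of genus at least two is then bounded in terms of the genus.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
A fixed plane curve contains $O(n)$ points of $A\times B$. If $g\geq2$, all but finitely many fibers have $O(1)$ rational points, and the result follows.

By symmetry it remains to treat $\deg_xF_1\geq3$. Let $\pi\in\Qbar[x,y]$ be an irreducible factor of $F_1$ involving $x$. Then $f$ is nonconstant on $\pi=0$. Indeed, if $\pi^m$ exactly divides $f-c$ with $m\geq1$, then $\pi^{m-1}$ exactly divides $f_x$ and divides $f_y$, so $\pi\nmid F_1$.

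Let $y,y'$ be independent transcendentals, and let $\Gamma$ be the smooth projective model of a geometric component of the curve
\begin{equation}\label{eqn:collision}
f(x,y)=f(x',y')
\end{equation}
in the $(x,x')$-plane. The functions $x$ and $x'$ have the same degree $k$ on $\Gamma$. If $\alpha$ is a root of $F_1(\cdot,y)$ of multiplicity $e$, then $f(\alpha,y)$ lies in $\overline{\Q(y)}\setminus\Qbar$, so it is not a critical value of $f(\cdot,y')$. Hence $\Gamma$ has $k$ points with $x=\alpha$, and $x'$ has ramification index at least $e+1$ at each. The Riemann--Hurwitz formula gives $2g(\Gamma)-2\geq-2k+3k>0$.

Therefore, for $(y,y')\in\Q^2$ outside a fixed curve, every geometric component of \eqref{eqn:collision} has genus at least two. Such a curve has $O(1)$ rational points, since B\'ezout's theorem bounds those that are singular or lie on a component not defined over $\Q$. There are $O(n)$ other pairs $(y,y')\in B^2$. Each gives $O(n)$ solutions $(x,x')\in A^2$, except for $O(1)$ pairs where both sides are constant. So \eqref{eqn:collision} has $O(n^2)$ solutions in $(A\times B)^2$, and the Cauchy--Schwarz inequality finishes the proof.
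\end{proof}

\section{Distribution of values}\label{sec:values}

From now on $f$ is as in Theorem~\ref{thm:main2}. By Theorem~\ref{thm:main1} we may assume that $g\leq1$, and after scaling that $f\in\Z[x,y]$. Let $h$ be the absolute logarithmic Weil height, and put $H(a)=1+h(a)$ and $H(a,b)=\max(H(a),H(b))$. For a finite set $S$ of primes, put $w(S)=\sum_{p\in S}\log p$.

\subsection{Cross-ratios}\label{subsec:cross}
Let $z=f(x,y)$, let $\Omega$ be an algebraic closure of $\Q(x,y)$, and let $K\subset\Omega$ be the algebraic closure of $\Q(z)$. Let $C/K$ be the geometric generic fiber of $f$, with smooth completion $\overline C$ and generic point $P_0=(x,y)\in C(\Omega)$. Define a finite set $\calL\subset\Omega$ as follows.
\begin{itemize}
\item If $g=0$, take the images of $P_0$ under all isomorphisms $\overline C\to\PP^1$ sending three of the punctures to $0,1,\infty$.
\item If $g=1$, choose a puncture as origin, an isomorphism over $K$ of the resulting elliptic curve with a Legendre curve $v^2=u(u-1)(u-\mu)$, and a point $Q$ with $2Q=P_0$. Take the values $u(Q)$ for all such choices.
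\end{itemize}

The set $\calL$ is stable under $\Aut(\Omega/\Q(x,y))$. Each of its elements is a nonconstant function omitting $0,1,\infty$ on a connected finite \'etale cover of $C$. In genus one this holds because $u(Q)\in\{0,1,\infty\}$ only when $2Q$ is the origin.

Spreading out, we find a nonconstant $\Delta\in\Z[z]$ with the following properties. On the open set $U\subset\A^2$ where $\Delta(f)\neq0$, the map $f$ is smooth with geometrically irreducible fibers. The normalization $\widetilde U$ of $U$ in the algebra $\Q(x,y)[T]/\prod_{\lambda\in\calL}(T-\lambda)$ is finite \'etale over $U$. Finally, $T$ defines a morphism
\[\lambda\colon\widetilde U\to\PP^1\setminus\{0,1,\infty\}.\]

For $P=(a,b)\in U(\Q)$, let $\Lambda(P)$ be the largest value of $h(\lambda(\widetilde P))$ over the geometric points $\widetilde P$ above $P$. Let $\Bad(P)$ be the set of primes at which $a$, $b$ and $1/\Delta(f(P))$ are not all integral.

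\begin{prop}\label{prop:fiber}
For every $\eta>0$ there are an integer $M$ and a finite set $Z\subset\Q$ with the following property. For $z\in\Q\setminus Z$ and any finite set of primes $S$, at most $M$ points $P\in U(\Q)$ with $f(P)=z$ satisfy
\begin{equation}\label{eqn:good}
\Lambda(P)\geq\eta\bigl(H(P)+w(S)\bigr)\quad\text{and}\quad w(\Bad(P)\setminus S)\leq\tfrac14\Lambda(P).
\end{equation}
\end{prop}

\begin{proof}
Fix an integer $m\geq4/\eta$. Let $U_m$ and $\widetilde U_m$ be the $m$-fold fibered powers of $U$ and $\widetilde U$ over the $z$-line. Then $U_m$ is smooth, affine and geometrically irreducible, of dimension $m+1$. Choose a smooth projective compactification $V$ whose boundary $D$ has simple normal crossings, and let $\pi\colon\widetilde V\to V$ be the normalization of $V$ in $\widetilde U_m$.

Let $\lambda_1,\dots,\lambda_m$ be the pullbacks of $\lambda$ to $\widetilde U_m$. For $e\in\{0,1\}^m$ put
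\[\omega_e=d\log\Delta(z)\wedge d\log(\lambda_1-e_1)\wedge\dots\wedge d\log(\lambda_m-e_m).\]
These forms are nonzero on each component, because $z,\lambda_1,\dots,\lambda_m$ are algebraically independent there. They are regular on $\widetilde U_m$ and have at most simple poles along the boundary. In codimension one, $\pi^*\mathcal O(K_V+D)$ is the sheaf of top forms with such poles. As $\widetilde V$ is normal, the $\omega_e$ are global sections of this line bundle.

Since $\omega_e/\omega_0=\prod_i(\lambda_i/(\lambda_i-1))^{e_i}$, these sections define the Segre image of the point $(\lambda_i/(\lambda_i-1))_i\in(\PP^1)^m$. Hence, for $\mathbf P=(P_1,\dots,P_m)\in U_m(\Q)$ outside a proper closed subset,
\[\sum_i\Lambda(P_i)\leq h_{K_V+D}(\mathbf P)+O(1).\]
Fix an ample divisor $\mathcal A$ on $V$. Outside a proper closed subset we have $h_{\mathcal A}(\mathbf P)\leq C_1\sum_iH(P_i)$ for some constant $C_1$. Theorem~\ref{thm:vojta} with $\epsilon=\eta/(4C_1)$ now gives
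\begin{equation}\label{eqn:vojta}
\sum_i\Lambda(P_i)\leq w\Bigl(\bigcup_i\Bad(P_i)\Bigr)+\frac\eta4\sum_iH(P_i)+O(1)
\end{equation}
outside a proper closed subset. Neither this subset nor the constant depends on $z$ or $S$.

Suppose that every $P_i$ satisfies \eqref{eqn:good}. Then each of the quantities
\[w(S),\qquad \sum_iw(\Bad(P_i)\setminus S),\qquad \frac\eta4\sum_iH(P_i)\]
is at most $\frac14\sum_i\Lambda(P_i)$, the first by the choice of $m$. So \eqref{eqn:vojta} bounds $\sum_i\Lambda(P_i)$, hence also $\sum_iH(P_i)$, and this leaves finitely many $\mathbf P$. Thus there is a polynomial $G$ in the coordinates of the $P_i$, independent of $z$ and $S$ and nonzero on $U_m$, which vanishes whenever every $P_i$ satisfies \eqref{eqn:good}.

Take $M=\deg f\cdot\deg G$. If the fiber $C_z$ contains more than $M$ points satisfying \eqref{eqn:good}, then B\'ezout's theorem, applied to one factor at a time, shows that $G$ vanishes on $C_z^m$. This happens for only finitely many $z$.
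\end{proof}

\subsection{Common primes}
Suppose that Theorem~\ref{thm:main2} fails for $f$. Then there is a sequence of pairs $(A,B)$ with
\begin{equation}\label{eqn:few}
|A|=|B|=n\to\infty,\qquad |f(A,B)|=o(n^2).
\end{equation}
We prove the following in \S\ref{sec:heights}.

\begin{prop}\label{prop:height}
If a sequence satisfying \eqref{eqn:few} exists, then there are such a sequence and a constant $c>0$ for which at least $n^2/7$ points $P\in A\times B$ lie in $U$ and satisfy $\Lambda(P)\geq cH(P)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take the sequence given by Proposition~\ref{prop:height}, and let $(X,Y)$ be uniformly distributed on $A\times B$.

Let $q_1(x)$ be the leading coefficient of $f$ as a polynomial in $y$, and let $q_2(y)$ be its leading coefficient as a polynomial in $x$. Let $\Sigma_i(a)$ be the set of primes dividing the denominator of $a$ or the numerator of $q_i(a)$. If $q_i(a)=0$ we put $\Sigma_i(a)=\emptyset$; this affects only $O(n)$ points of $A\times B$. There is a constant $C_0$ with $w(\Sigma_i(a))\leq C_0H(a)$.

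For $(a,b)\in U(\Q)$ and $z=f(a,b)$, let $S_z$ be the set of primes dividing the denominator of $z$ or the numerator of $\Delta(z)$. Then $w(S_z)\ll H(a,b)$, and if $q_1(a)q_2(b)\neq0$ we have
\begin{equation}\label{eqn:bad}
\Bad(a,b)\subset S_z\cup\bigl(\Sigma_1(a)\cap\Sigma_2(b)\bigr).
\end{equation}
Indeed, suppose that $z$ is integral at $p$ and $a$ is not. Then $p\in\Sigma_1(a)$. Also $p\in\Sigma_2(b)$, since otherwise the leading term in $x$ would make $f(a,b)$ nonintegral. The same argument applies with the variables exchanged.

We now set aside the primes that are common among elements of a given range of heights. Let $\theta=c/(224C_0)$ and
\[\Phi(u)=\Pr(H(X)\leq u)+\Pr(H(Y)\leq u).\]
For each integer $0\leq j\leq2/\theta$, let $u_j$ be the least $u\geq1$ with $\Phi(u)\geq j\theta$. Let $T_j$ be the set of primes $p$ such that
\[\Pr\bigl(p\in\Sigma_1(X),\ H(X)\leq u_j\bigr)\geq\theta\quad\text{or}\quad\Pr\bigl(p\in\Sigma_2(Y),\ H(Y)\leq u_j\bigr)\geq\theta.\]
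Summing over $p$ with weight $\log p$ gives $w(T_j)\leq2C_0u_j/\theta$. To a point $P=(a,b)$ we attach the index $j=\lfloor\Phi(H(P))/\theta\rfloor$ and the set
\[R(P)=\bigl(\Sigma_1(a)\cap\Sigma_2(b)\bigr)\setminus T_j.\]
Note that $u_j\leq H(P)$ and $\Phi(H(P))-\Phi(u_j)<\theta$.

Fix $a\in A$. On the event $H(Y)\leq H(a)$, the index $j$ of $(a,Y)$ depends only on $a$. For $p\notin T_j$ we have
\[\Pr\bigl(p\in\Sigma_2(Y),\ H(Y)\leq H(a)\bigr)\leq2\theta.\]
So this event contributes at most $2C_0\theta$ to the expectation of $w(R(a,Y))/H(a,Y)$. Exchanging the variables, we find that $w(R(X,Y))/H(X,Y)$ has expectation at most $4C_0\theta$. By Markov's inequality it exceeds $c/4$ with probability at most $1/14$.

It follows that at least $n^2/14-O(n)$ points $P\in A\times B$ lie in $U$ and satisfy \eqref{eqn:bad}, together with
\[\Lambda(P)\geq cH(P),\qquad w(R(P))\leq\tfrac14\Lambda(P).\]
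Sort them by $z=f(P)$ and by the index $j$, and put $S=S_z\cup T_j$. Every point of the class $(z,j)$ has $w(S)\ll H(P)$ and $\Bad(P)\setminus S\subset R(P)$. It therefore satisfies \eqref{eqn:good}, with $\eta>0$ independent of $n$. By Proposition~\ref{prop:fiber}, each class with $z\notin Z$ has at most $M$ points. The fibers over $Z$ contain $O(n)$ points of $A\times B$, and there are at most $1+2/\theta$ indices. Hence $|f(A,B)|\gg n^2$, contradicting \eqref{eqn:few}.
\end{proof}

\section{Heights of cross-ratios}\label{sec:heights}

In this section we prove Proposition~\ref{prop:height}. We use the following standard property of heights. If $t,t_1,\dots,t_k$ are rational functions on an irreducible variety and $t$ is algebraic over $\Q(t_1,\dots,t_k)$, then
\begin{equation}\label{eqn:algebraic}
h(t)\ll1+h(t_1)+\dots+h(t_k)
\end{equation}
at all algebraic points outside a proper closed subset.

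Keep the notation of \S\ref{subsec:cross}, and let $L$ be the algebraic closure of $\Q(\calL)$ in $\Omega$. It has transcendence degree one or two.

\begin{lem}\label{lem:derivation}
Suppose that $L$ has transcendence degree one. There is a unique derivation $\partial$ of $\Omega$ with $\partial z=1$ and $\partial L=0$, and its kernel is $L$. The functions $\xi=\partial x$ and $\zeta=\partial y$ lie in $\Q(x,y)$. Their polar divisors on $\overline C$ are bounded by those of $x$ and $y$ respectively.
\end{lem}

\begin{proof}
Any element of $\calL$ is transcendental over $K$, so together with $z$ it forms a transcendence basis of $\Omega$. This gives the first assertion, and shows that $L\cap K=\Qbar$. By uniqueness $\partial$ commutes with $\Aut(\Omega/\Q(x,y))$, so $\xi,\zeta\in\Q(x,y)$.

Fix one of the models of $\overline C$ over $K$ used to define $\calL$. We claim that this model, its punctures and $P_0$ are defined over $L$. In genus zero the coordinate of $P_0$ is in $\calL$, and that of any puncture other than $0,1,\infty$ is a ratio of two elements of $\calL$. In genus one, $u(Q)$ and $u(Q)/\mu$ are in $\calL$, so $\mu\in L$ and $P_0=2Q$ is an $L$-point. Taking another puncture $O'$ as origin shows that $P_0-O'$ is an $L$-point too. This proves the claim.

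The model and its punctures are thus defined over $L\cap K=\Qbar$, and functions defined over $\Qbar$ take values in $L$ at $P_0$. The polar divisor of $x$ is supported on the punctures, so its Riemann--Roch space has a basis of such functions $\phi_i$. Write $x=\sum c_i\phi_i$ with $c_i\in K$. Then $\xi=\sum(\partial c_i)\phi_i$ lies in the same space. The argument for $y$ is identical.
\end{proof}

Fix a sequence satisfying \eqref{eqn:few}. Let $(X,Y)$ be uniform on $A\times B$, and choose $(X',Y')$ uniformly among the points of $A\times B$ in the same fiber of $f$. Let $(Y_1,Y_1')$ be a conditionally independent copy of $(Y,Y')$ given $(X,X')$. Each of the four pairs
\[(X,Y),\quad(X',Y'),\quad(X,Y_1),\quad(X',Y_1')\]
is uniform on $A\times B$. Call a random tuple \emph{generic} if every fixed nonzero polynomial vanishes on it with probability $o(1)$.

\begin{lem}\label{lem:generic}
The tuple $(X,Y,X',Y_1)$ is generic.
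\end{lem}

\begin{proof}
Let $\nu(z)$ be the number of points of $A\times B$ with $f=z$, and let $d=\deg f$. At most $k|f(A,B)|$ points lie in fibers with $\nu\leq k$. So by \eqref{eqn:few}, $\nu(f(X,Y))\to\infty$ in probability. Given $(X,Y)\in U$, each value of $X'$ has conditional probability at most $d/\nu(f(X,Y))$. Hence $(X,Y,X')$ is generic.

For $(a,b)\in U$ we also have
\[\Pr\bigl((X,Y,X')=(a,b,a')\bigr)\leq\frac{d}{n^2\nu(f(a,b))}.\]
The pair $(X,X')$ takes at most $n^2$ values, so with probability at least $1-\epsilon$ it takes one of mass at least $\epsilon/n^2$. It follows that the conditional mass of the value taken by $Y$, given $(X,X')$, tends to zero in probability. The same is true of $Y_1$. So $Y_1$ lies with probability $o(1)$ in any set of bounded size determined by $(X,Y,X')$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
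Since $H(X,Y)\to\infty$ in probability, it is enough to arrange that
\begin{equation}\label{eqn:goal}
H(X,Y)\ll1+\Lambda(X,Y)\quad\text{with probability at least }\tfrac16-o(1).
\end{equation}
If $L=\Omega$, this follows at once from \eqref{eqn:algebraic}. So we assume that Lemma~\ref{lem:derivation} applies.

We will use random configurations of four points, each uniform on $A\times B$, whose coordinates are algebraic functions of a generic quadruple. Choose a point of $\widetilde U$ above each of the four. The variety of such configurations has finitely many components dominating the space of quadruples, and these are generically finite over it. With probability $1-o(1)$ our configuration lies on one of them, outside any given proper closed subset.

Suppose that the function field of each of these components is algebraic over the field generated by the four values of $\lambda$. By \eqref{eqn:algebraic}, the point with the largest $\Lambda$ then satisfies $H\ll1+\Lambda$. This gives \eqref{eqn:goal}, with probability at least $\frac14-o(1)$.

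Otherwise the function field of some component has a derivation $\delta\neq0$ that kills all four values of $\lambda$. Each of the four points $(x_*,y_*)$ has algebraically independent coordinates in this field. Writing $z_*=f(x_*,y_*)$, the uniqueness in Lemma~\ref{lem:derivation} gives
\begin{equation}\label{eqn:delta}
\delta x_*=\xi(x_*,y_*)\,\delta z_*,\qquad\delta y_*=\zeta(x_*,y_*)\,\delta z_*.
\end{equation}
We assume that such a $\delta$ exists, and choose the configuration according to whether $\xi\zeta$ vanishes.

\begin{case}[$\xi\zeta=0$]
By symmetry suppose that $\zeta=0$, so that $\xi=1/f_x$. Use the four points
\[(x,y),\quad(x',y'),\quad(x,y_1),\quad(x',y_1')\]
considered in Lemma~\ref{lem:generic}. The first two lie over $z$ and the last two over $z_1$, and $x,x',z,z_1$ are algebraically independent. If $\delta z=0$, then \eqref{eqn:delta} gives $\delta=0$. So $\delta z\neq0$, and computing $\delta x/\delta x'$ in two ways gives
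\[\frac{f_x(x',y')}{f_x(x,y)}=\frac{f_x(x',y_1')}{f_x(x,y_1)}.\]
This quantity is algebraic over both $\Q(x,x',z)$ and $\Q(x,x',z_1)$, hence over $\Q(x,x')$. Its logarithmic derivative with respect to $z$, with $x$ and $x'$ fixed, is therefore zero. This says that $f_{xy}/(f_xf_y)$ takes the same value at $(x,y)$ and at $(x',y')$.

That value is algebraic over both $\Q(x,z)$ and $\Q(x',z)$, hence over $\Q(z)$. Since the generic fiber is geometrically irreducible, $f_{xy}=\gamma(f)f_xf_y$ for a rational function $\gamma$. Consequently
\[\partial_x\partial_y\log(f_x/f_y)=\partial_x\bigl(\gamma(f)f_y\bigr)-\partial_y\bigl(\gamma(f)f_x\bigr)=0.\]
A polynomial for which $f_x/f_y$ is a product of a function of $x$ and a function of $y$ is special; see \cite{ER00} and \cite[Theorem 41]{Tao15}. This is a contradiction, so no such $\delta$ exists.
\end{case}

\begin{case}[$\xi\zeta\neq0$]
Put $\sigma=\zeta/\xi$. Let $Y_0$ be uniform on $B$ and independent of the other variables, so that $(X,Y,X',Y_0)$ is generic. Use the four points
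\[(x,y),\quad(x',y'),\quad(x,y_0),\quad(x',y_0).\]
By \eqref{eqn:delta} we have $\delta y_0=\sigma(x,y_0)\delta x=\sigma(x',y_0)\delta x'$. Again $\delta z=0$ would force $\delta=0$, so
\[\sigma(x,y_0)\,\xi(x,y)=\sigma(x',y_0)\,\xi(x',y').\]
As before, this quantity is algebraic over $\Q(z,y_0)$, and so it is a rational function $\gamma_1(z,y_0)$. Specializing $y_0$ to a suitable rational number gives $\xi=\gamma(z)s(x)$, with $\gamma$ and $s$ nonzero rational functions over $\Q$. Then
\[\sigma(x,y_0)s(x)=\gamma_1(z,y_0)/\gamma(z)\]
lies in $\Q(x,y_0)\cap\Q(z,y_0)=\Q(y_0)$. Calling it $t(y_0)$, we get $\zeta=\gamma(z)t(y)$. The bounds on poles in Lemma~\ref{lem:derivation} show that $s$ and $t$ are nonzero polynomials of degree at most one.

The vector field $E=s(x)\partial_x+t(y)\partial_y$ has kernel $L$, and $Ef=1/\gamma(f)$. Since $Ef$ is a polynomial of degree at most $\deg f$, we have $Ef=c_1f+c_0\neq0$ for constants $c_0,c_1$.

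If $s$ and $t$ were both constant, then $E$ would lower degrees, so $Ef=c_0$. After a linear change of coordinates $f$ would be $c_0x+p(y)$, whose fibers are affine lines. If exactly one of them were constant, the general integral curve of $E$ would be the graph of an exponential function. The nonconstant algebraic functions in $L$ could not be constant along it.

So $s$ and $t$ both have degree one. After a rational translation, which changes heights by $O(1)$, we may assume that $E$ is a multiple of $\alpha x\partial_x+\beta y\partial_y$ with $\alpha,\beta$ coprime nonzero integers. Then $f-f(0,0)$ is an eigenvector of $E$, so it is weighted homogeneous with weights $\alpha,\beta$. Moreover $\tau=x^\beta/y^\alpha$ lies in $L$. By \eqref{eqn:algebraic},
\begin{equation}\label{eqn:tau}
h(\tau(P))\ll1+\Lambda(P)
\end{equation}
outside a fixed curve.
\end{case}

It remains to prove \eqref{eqn:goal} in this weighted homogeneous situation, and here we change the sequence. Condition on $XY\neq0$, which has probability $1-o(1)$. For each prime $p$ let $m_p\in\Z$ be a median of $v_p(X)$. Replacing $(A,B)$ by $(\rho^\alpha A,\rho^\beta B)$ with $\rho\in\Q^\times$ preserves \eqref{eqn:few}, and allows us to assume that $0\leq m_p<|\alpha|$ for all $p$. Put
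\[\|a\|=\sum_p|v_p(a)-m_p|\log p.\]
If $v_p(a)\neq m_p$, then $|v_p(a)|\leq|\alpha|\,|v_p(a)-m_p|$. If $v_p(a)=m_p\neq0$, then $\alpha\nmid v_p(a)$, so $v_p(\tau(a,b))\neq0$ and $|v_p(a)|\leq|\alpha|\,|v_p(\tau(a,b))|$. Together with $b^\alpha=a^\beta/\tau(a,b)$, this gives
\begin{equation}\label{eqn:median}
H(a,b)\ll1+\|a\|+h(\tau(a,b)).
\end{equation}

Let $X_1,X_2$ be independent copies of $X$, independent of $Y$, and fix $X_1$. For each $p$, the median $m_p$ lies weakly between $v_p(X_1)$ and $v_p(X_2)$ with probability at least $\frac12$. The part of the sum $\|X_1\|$ coming from such primes thus has expectation at least $\frac12\|X_1\|$. It is at most $\|X_1\|$, so it is at least $\frac14\|X_1\|$ with probability at least $\frac13$. On this event $\|X_1\|\leq8h(X_1/X_2)$, and we always have $\|X_2\|\leq\|X_1\|+2h(X_1/X_2)$.

Now $(X_1/X_2)^\beta=\tau(X_1,Y)/\tau(X_2,Y)$. By \eqref{eqn:tau} and \eqref{eqn:median}, with probability at least $\frac13-o(1)$ we have
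\[H(X_1,Y)+H(X_2,Y)\ll1+\Lambda(X_1,Y)+\Lambda(X_2,Y).\]
Of these two identically distributed points, the one with the larger $\Lambda$ satisfies $H\ll1+\Lambda$. This proves \eqref{eqn:goal}.
\end{proof}

\begin{remark}\label{rmk:conditions}
The hypothesis that $f$ is nonspecial was used only in Case 1. So the conclusion of Theorem~\ref{thm:main2} also holds for $x^3+y^3$ and $x^2+y^3$, for example. The hypothesis on the fibers cannot simply be dropped. The nonspecial polynomial $x^2+xy+y^2$ represents a set of integers of density zero, and so takes $o(n^2)$ values on $\{1,\dots,n\}^2$. Nor is it necessary, since Theorem~\ref{thm:main1} applies to $x+(y+x^2)^2$, whose fibers are affine lines.

The nonspecial polynomials covered by neither theorem have fibers $\A^1$ or $\mathbb G_m$ and satisfy $\deg_xF_1\leq2$ and $\deg_yF_2\leq2$. Examples are the nonspecial quadratics, $x^2y+x$ and $x^j(x+y)^k$. For these, our argument does not decide whether the bound $n^{2-\epsilon}$ holds over $\Q$.
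\end{remark}

\begin{thebibliography}{CHM97}

\bibitem[AM75]{AM75} S. S. Abhyankar and T. T. Moh, \emph{Embeddings of the line in the plane}, J. Reine Angew. Math. \textbf{276} (1975).

\bibitem[Abr97]{Abr97} D. Abramovich, \emph{Uniformity of stably integral points on elliptic curves}, Invent. Math. \textbf{127} (1997).

\bibitem[CHM97]{CHM97} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[dZ18]{dZ18} F. de Zeeuw, \emph{A survey of Elekes--R\'onyai-type problems}, in New Trends in Intuitive Geometry, Springer, 2018.

\bibitem[ER00]{ER00} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A \textbf{89} (2000).

\bibitem[OAI26]{OAI26} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem[Poh26]{Poh26} C. Pohoata, \emph{Split primes and the Elekes--R\'onyai problem}, preprint, 2026.

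\bibitem[RSS16]{RSS16} O. E. Raz, M. Sharir and J. Solymosi, \emph{Polynomials vanishing on grids: the Elekes--R\'onyai problem revisited}, Amer. J. Math. \textbf{138} (2016).

\bibitem[Sai72]{Sai72} H. Saito, \emph{Fonctions enti\`eres qui se r\'eduisent \`a certains polyn\^omes I}, Osaka J. Math. \textbf{9} (1972).

\bibitem[SS21]{SS21} I. D. Shkredov and J. Solymosi, \emph{The uniformity conjecture in additive combinatorics}, SIAM J. Discrete Math. \textbf{35} (2021).

\bibitem[SZ24]{SZ24} J. Solymosi and J. Zahl, \emph{Improved Elekes--Szab\'o type estimates using proximity}, J. Combin. Theory Ser. A \textbf{201} (2024).

\bibitem[Suz74]{Suz74} M. Suzuki, \emph{Propri\'et\'es topologiques des polyn\^omes de deux variables complexes, et automorphismes alg\'ebriques de l'espace $\mathbb C^2$}, J. Math. Soc. Japan \textbf{26} (1974).

\bibitem[Suz77]{Suz77} M. Suzuki, \emph{Sur les op\'erations holomorphes du groupe additif complexe sur l'espace de deux variables complexes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977).

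\bibitem[Tao15]{Tao15} T. Tao, \emph{Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. \textbf{10} (2015).

\bibitem[Tor26]{Tor26} \emph{Bourgain's conjecture for the two-torus via Vojta's height inequality}, preprint, arXiv:2612.21341.

\bibitem[Voj98]{Voj98} P. Vojta, \emph{A more general abc conjecture}, Int. Math. Res. Not. \textbf{1998}, no. 21.

\end{thebibliography}

\end{document}
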